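\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Mullineux map: $d$-balanced partitions and crystal strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $d,e>1$. Turek proved that the Mullineux map followed by conjugation sends an $e$-regular $d$-balanced partition to the unique $e$-restricted $d$-shift balanced partition with the same $e$-core and $d$-runner matrix. We give a short proof of the whole statement, including uniqueness. It is a single induction along crystal strings. Apart from basic facts about the abacus, it uses only Kleshchev's description of the Mullineux map by good nodes.
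\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Throughout, $d,e>1$ are integers. The \textit{Mullineux map} $m_e$ is an involution on the set of $e$-regular partitions. For prime $e$ it is given by $D^{\lambda}\otimes\operatorname{sgn}\cong D^{m_e(\lambda)}$, where the $D^\lambda$ are the irreducible modules of the symmetric groups in characteristic $e$. For arbitrary $e$ it plays the same role for Hecke algebras \cite{Brundan}. Although $m_e$ is usually computed recursively, Turek \cite{Turek} found a family of partitions on which it has a direct description. We need two of his definitions.

\begin{definition}\label{de:balanced}
A rim hook is \textit{$e$-divisible} if $e$ divides its size. A partition is \textit{$d$-balanced} if all its $e$-divisible hooks have arm length $0$ modulo $d$, and \textit{$d$-shift balanced} if they all have arm length $-1$ modulo $d$.
\end{definition}

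\begin{definition}\label{de:matrix}
For $1\leq x\leq d-1$ and $0\leq y\leq e-1$, the $(x,y)$-entry of the \textit{$d$-runner matrix} of a partition $\lambda$ is the number of rows $r$ with $\lambda_r\equiv x \pmod d$ and $\lambda_r-r\equiv y\pmod e$.
\end{definition}

The following is \cite[Theorem~1.3]{Turek}, with the converse implication included. Here $\mu'$ denotes the conjugate of $\mu$.

\begin{theorem}\label{th:main}
Let $\lambda$ be an $e$-regular partition. Then $\lambda$ is $d$-balanced if and only if the $e$-restricted partition $m_e(\lambda)'$ is $d$-shift balanced. In that case $\lambda$ and $m_e(\lambda)'$ have the same $e$-core and the same $d$-runner matrix. Moreover, $m_e(\lambda)'$ is the only $e$-restricted $d$-shift balanced partition with this $e$-core and $d$-runner matrix.
\end{theorem}

The idea of the proof is to colour addable and removable nodes by their columns modulo $d$. Consider a crystal string which contains a $d$-balanced partition. We show that both its ends are $d$-balanced, and that an inner term is $d$-balanced exactly when all the nodes added along the string have one colour. We also show that the colours of these nodes can be read from the $e$-core and the $d$-runner matrix of the first term. The same argument applies to $d$-shift balanced partitions if signatures are read backwards. The map $\lambda\mapsto m_e(\lambda)'$ takes strings of the first kind to strings of the second, so we can pass to the first terms and use induction.

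\subsection*{Background}

Mullineux's algorithm \cite{Mullineux} was shown to compute $m_e$ by Ford and Kleshchev \cite{FK}, who started from the description by good nodes in \cite{Kleshchev}. The proof in \cite{Turek} rests on Xu's variant \cite{Xu} of this algorithm. It transfers the variant to the abacus and follows an auxiliary structure, the $d$-combined pairs, through every step. Uniqueness is then deduced from a separate study of $d$-skewed partitions. That study also yields results on the dominance order, such as \cite[Theorem~1.5]{Turek}, which we neither use nor reprove. For $d=2$, the partitions in Theorem~\ref{th:main} label the columns of decomposition matrices found by Hemmer and Turek in \cite{HTcolumns}.

The closest earlier work is another paper of Hemmer and Turek \cite{HTarms}, and the use of the crystal for $d$-balanced partitions is due to them. By a case analysis on two adjacent runners, they prove that crystal reflections preserve $d$-balanced partitions \cite[Theorem~4.4]{HTarms}. At the end of their Section~5 they outline how an analogous analysis for $d$-shift balanced partitions, followed by a passage to RoCK blocks, shows that $\lambda\mapsto m_e(\lambda)'$ is a bijection between the two families. This is the first assertion of Theorem~\ref{th:main}. Chuang, Miyachi and Tan \cite{CMT} had earlier used crystal reflections to study $m_e$ on a related family.

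We move to the start of a string instead of reflecting it. The induction therefore ends at the empty partition and no RoCK blocks are needed. The colour count in Proposition~\ref{pr:string}(ii) carries the $d$-runner matrix through the same induction. Since the induction proves both implications, uniqueness reduces to uniqueness for $d$-balanced partitions. For this last step we reproduce a short argument from \cite{Turek}.

\subsection*{Outline}

Section~\ref{se:pre} sets up the abacus and states Kleshchev's theorem. In Section~\ref{se:strings} we find the balanced terms of a string. Theorem~\ref{th:main} is proved in Section~\ref{se:proof}.

\section{Preliminaries}\label{se:pre}

We write $\ell(\lambda)$ for the number of non-zero parts of a partition $\lambda$, and put $\lambda_r=0$ for $r>\ell(\lambda)$. The elements of $B_\lambda=\{\lambda_r-r : r\geq 1\}$ are the \textit{beads} of $\lambda$ and the other integers are its \textit{gaps}. The \textit{runners} are the residue classes modulo $e$. Let $g(n)=g_\lambda(n)$ be the number of gaps strictly less than $n$, so that $g(\lambda_r-r)=\lambda_r$. We use two standard facts; see \cite[Section~2.7]{JK}.
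\begin{itemize}
\item The $e$-divisible hooks of $\lambda$ correspond to the pairs $(f,b)$ in which $f$ is a gap and $b>f$ is a bead on the same runner. The arm length of $(f,b)$ is $g(b)-g(f)-1$.
\item If $N\geq\ell(\lambda),\ell(\mu)$, then $\lambda$ and $\mu$ have the same $e$-core if and only if, on each runner, they have equally many beads $b\geq -N$.
\end{itemize}

The \textit{label} of a bead $b$ is the class of $(g(b),b)$ in $\Z/d\Z\times\Z/e\Z$. Given $N\geq \ell(\lambda)$, let $P_\lambda(x,y)$ be the number of beads $b\geq -N$ with label $(x,y)$. The entries with $x\neq0$ form the $d$-runner matrix, and the sums over $x$ count the beads on each runner. Write $\lambda\sim\mu$ if $\lambda$ and $\mu$ have the same $e$-core and $d$-runner matrix. Then, for any choice of $N\geq\ell(\lambda),\ell(\mu)$,
\begin{equation}\label{eq:sim}
\lambda\sim\mu\iff P_\lambda=P_\mu .
\end{equation}

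Now fix $i\in\Z/e\Z$. For $n$ on runner $i$, the \textit{site} $n$ is the pair of positions $(n-1,n)$. Its \textit{colour} is $c(n)=g(n-1)\in\Z/d\Z$. Distinct sites are disjoint because $e>1$. A site of colour $x$ is of one of four kinds.
\begin{equation}\label{eq:kinds}
\begin{array}{c|cc|c}
\text{kind} & n-1 & n & \text{labels of its beads}\\ \hline
\text{empty} & \text{gap} & \text{gap} & \text{none}\\
+ & \text{bead} & \text{gap} & (x,i-1)\\
- & \text{gap} & \text{bead} & (x+1,i)\\
\text{full} & \text{bead} & \text{bead} & (x,i-1),\ (x,i)
\end{array}
\end{equation}
The sites of kinds $+$ and $-$ are called \textit{signed}. They correspond to the addable and removable nodes of residue $i$, respectively. To \textit{flip} a signed site is to move its bead to its other position, which adds or removes the corresponding node. Flipping site $n$ changes the function $g$ only at $n$. Hence \emph{a flip preserves the colours of all sites and the labels of all other beads}.

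We treat the two families of partitions together, using a parameter $s\in\{0,1\}$. A partition has \textit{type $s$} if all its $e$-divisible hooks have arm length $-s$ modulo $d$. Thus type $0$ means $d$-balanced and type $1$ means $d$-shift balanced. We \textit{read} the signed sites in increasing order if $s=0$, and in decreasing order if $s=1$.

In the resulting word, repeatedly delete a $-$ together with a $+$ immediately following it, and call the two sites a \textit{matched pair}. The sites that survive are \textit{free}. No free site lies between the two members of a matched pair. If there are $t$ free sites, then their signs read $+^{t-k}-^{k}$ for some $k$.

\begin{definition}\label{de:string}
For $0\leq j\leq t$, let $\lambda^{(j)}$ be obtained from $\lambda$ by flipping free sites so that their signs read $+^{t-j}-^{j}$. The sequence $\lambda^{(0)},\dots,\lambda^{(t)}$ is the \textit{$(i,s)$-string} of $\lambda$.
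\end{definition}

All terms of a string have the same matched pairs, free sites and colours, and $|\lambda^{(j)}|=|\lambda^{(0)}|+j$. The usual crystal operators $\tilde e_i$ and $\tilde f_i$ move one step backwards and forwards along the $(i,0)$-string, with value $0$ if there is no such step.

The next theorem is our only input about $m_e$. It is due to Kleshchev \cite[Theorem~4.7]{Kleshchev} for prime $e$ and to Brundan \cite{Brundan} in general. See also \cite{MM} for part (i), and \cite{Fayers} for an account in the language of crystals.

\begin{theorem}\label{th:Kleshchev}
Let $\lambda$ be an $e$-regular partition.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Each of $\tilde e_i\lambda$ and $\tilde f_i\lambda$ is $e$-regular or $0$. If $\lambda\neq\varnothing$, then $\tilde e_i\lambda\neq0$ for some $i$.
\item With $m_e(0)=0$, we have $m_e(\tilde e_i\lambda)=\tilde e_{-i}m_e(\lambda)$ and $m_e(\tilde f_i\lambda)=\tilde f_{-i}m_e(\lambda)$ for all $i$.
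\end{enumerate}
\end{theorem}

Put $M(\lambda)=m_e(\lambda)'$. This is a size-preserving bijection from the $e$-regular to the $e$-restricted partitions. Conjugation negates residues and reverses the order of the addable and removable nodes. So Theorem~\ref{th:Kleshchev} shows that \emph{$M$ maps the $(i,0)$-string of an $e$-regular partition $\lambda$, term by term, onto the $(i,1)$-string of $M(\lambda)$}.

\section{Balanced partitions in a string}\label{se:strings}

In this section $i$ and $s$ are fixed. Call a partition \textit{coherent} if, whenever a signed site $m$ is read before a signed site $n$,
\begin{equation}\label{eq:coherent}
\begin{aligned}
c(n)&=c(m)+1 &&\text{if $m$ is $-$ and $n$ is $+$,}\\
c(n)&=c(m) &&\text{if $m$ is $+$ and $n$ is $-$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{le:coherent}
Let $\lambda$ have type $s$, and let $\nu$ be obtained from $\lambda$ by flipping any set of signed sites. Then $\nu$ has type $s$ if and only if it is coherent. In particular, $\lambda$ is coherent.
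\end{lemma}

\begin{proof}
Flips do not affect the hooks on runners other than $i-1$ and $i$, or their arm lengths. Every other $e$-divisible hook has the form $(m-1,n-1)$ or $(m,n)$ for two sites $m<n$, where $m$ is not full and $n$ is not empty. Put $\delta=c(n)-c(m)$. Modulo $d$, the value $g(n)$ is $c(n)+1$ if $n-1$ is a gap and $c(n)$ otherwise, and likewise for $m$. So the hooks between $m$ and $n$ have the following arm lengths modulo $d$.
\[
\begin{array}{l|ccc}
 & n\text{ is }+ & n\text{ is }- & n\text{ is full}\\ \hline
m\text{ is }+ & \text{no hook} & \delta & \delta-1\\
m\text{ is }- & \delta-1 & \text{no hook} & \delta-1\\
m\text{ is empty} & \delta-1 & \delta-1 & \delta-1,\ \delta-2
\end{array}
\]
Flips do not change the entries in the last row or the last column. Hence $\nu$ has type $s$ if and only if the hooks between its signed sites have arm length $-s$ modulo $d$. That is, for $m<n$ we need $\delta=1-s$ when the signs of $m,n$ are $-,+$, and $\delta=-s$ when they are $+,-$. For $s=0$ this is \eqref{eq:coherent}. For $s=1$ the site $n$ is read first, and exchanging the names of $m$ and $n$ gives \eqref{eq:coherent} again.
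\end{proof}

\begin{proposition}\label{pr:string}
Let $\lambda^{(0)},\dots,\lambda^{(t)}$ be an $(i,s)$-string in which some term has type $s$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The term $\lambda^{(k)}$ has type $s$ if and only if $k\in\{0,t\}$ or all free sites have the same colour.
\item Take $N\geq\ell(\lambda^{(0)})$ with $-N$ on runner $i-1$. The number of free sites of colour $x$ is $P_{\lambda^{(0)}}(x,i-1)-P_{\lambda^{(0)}}(x,i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:coherent}, some term is coherent. So in each matched pair the $-$ has some colour $z$ and the $+$ has colour $z+1$.

For (i), we must decide when $\lambda^{(k)}$ is coherent. Consider the condition that \eqref{eq:coherent} imposes between a free site and a matched pair of colours $z,z+1$. If the free site is read before the pair, then it must have colour $z$, \emph{whichever sign it has}. If it is read after the pair, then it must have colour $z+1$, again whichever sign it has. Conditions between two matched sites do not depend on $k$ either. Thus all conditions involving a matched site are the same for every term, and they hold because some term is coherent. The remaining conditions concern the free sites, whose signs read $+^{t-k}-^k$. They say that each of the first $t-k$ has the same colour as each of the last $k$. This proves (i).

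For (ii), the positions at least $-N$ on runners $i-1$ and $i$ form a union of sites, which includes all signed sites. We read their contributions to $P_{\lambda^{(0)}}(x,i-1)-P_{\lambda^{(0)}}(x,i)$ from \eqref{eq:kinds}. Empty and full sites contribute $0$. So does a matched pair, since its beads have labels $(z+1,i)$ and $(z+1,i-1)$. A free site of $\lambda^{(0)}$ is a $+$, so it contributes $1$ if it has colour $x$ and $0$ otherwise.
\end{proof}

\begin{example}\label{ex:string}
Let $d=3$ and $e=5$. The $(0,0)$-string of $(6,4,2)$ and the $(0,1)$-string of $M((6,4,2))=(5,3^2,1)$ are
\[
(5,4,2),\ (6,4,2),\ (6,4,3)\qquad\text{and}\qquad (5,3,2,1),\ (5,3^2,1),\ (6,3^2,1).
\]
In both, the free sites are $0$ and $5$, each of colour $2$. All terms of the first string are $3$-balanced and all terms of the second are $3$-shift balanced. By contrast, the $(4,0)$-string $(4),(5),(5,1)$ has free sites of colours $0$ and $1$, and only its ends are $3$-balanced.
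\end{example}

\begin{remark}
The criterion in Proposition~\ref{pr:string}(i) is symmetric under $k\mapsto t-k$. For $s=0$ this recovers \cite[Theorem~4.4]{HTarms}.
\end{remark}

\section{Mullineux map}\label{se:proof}

\begin{proof}[Proof of the main part of Theorem~\ref{th:main}]
Let $\lambda$ be $e$-regular and $\mu=M(\lambda)$. Suppose that $\lambda$ has type $0$ or $\mu$ has type $1$. We prove by induction on $|\lambda|$ that both hold and that $\lambda\sim\mu$. If $\lambda=\varnothing$, then $\mu=\varnothing$ and there is nothing to prove.

Otherwise, Theorem~\ref{th:Kleshchev} gives an $i$ such that $\lambda=\lambda^{(k)}$ with $k>0$ in its $(i,0)$-string $\lambda^{(0)},\dots,\lambda^{(t)}$. The partitions $\mu^{(j)}=M(\lambda^{(j)})$ form the $(i,1)$-string of $\mu=\mu^{(k)}$. Fix $N\geq|\lambda|$ with $-N$ on runner $i-1$.

By Proposition~\ref{pr:string}(i), $\lambda^{(0)}$ has type $0$ or $\mu^{(0)}$ has type $1$. By induction both hold, and $P_{\lambda^{(0)}}=P_{\mu^{(0)}}$ by \eqref{eq:sim}. Proposition~\ref{pr:string} now applies to both strings, and part (ii) shows that their free sites have the same multiset of colours. So the criterion in part (i) is the same for $\lambda$ as for $\mu$. It holds for one of them by assumption. Hence $\lambda$ has type $0$ and $\mu$ has type $1$.

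As $k>0$, the criterion says that $k=t$ or that all free sites have one colour. In either case, the $k$ sites flipped between $\lambda^{(0)}$ and $\lambda$ have the same multiset of colours as those flipped between $\mu^{(0)}$ and $\mu$. By \eqref{eq:kinds}, flipping a $+$ of colour $x$ replaces one label $(x,i-1)$ by $(x+1,i)$, and no other label changes. Therefore $P_\lambda=P_\mu$, that is, $\lambda\sim\mu$.
\end{proof}

For uniqueness we need the following lemma. Its proof is that of \cite[Lemma~6.11]{Turek}.

\begin{lemma}\label{le:unique}
If $\kappa$ and $\lambda$ are $d$-balanced and $\kappa\sim\lambda$, then $\kappa=\lambda$.
\end{lemma}

\begin{proof}
Suppose not, and let $n$ be the least integer lying in just one of $B_\kappa$ and $B_\lambda$. By symmetry we may assume that $n$ is a bead of $\lambda$ and a gap of $\kappa$. The two partitions have the same beads less than $n$, with the same labels, and $g_\kappa(n)=g_\lambda(n)$. By \eqref{eq:sim}, some bead $b>n$ of $\kappa$ has the label that $n$ has in $\lambda$. Then $(n,b)$ is an $e$-divisible hook of $\kappa$ with arm length $g_\kappa(b)-g_\kappa(n)-1\equiv-1\pmod d$. Since $d>1$, this is a contradiction.
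\end{proof}

\begin{proof}[Proof of the `moreover' part of Theorem~\ref{th:main}]
Let $\lambda$ be $e$-regular and $d$-balanced, and let $\nu\sim\lambda$ be $e$-restricted and $d$-shift balanced. Write $\nu=M(\kappa)$ with $\kappa$ $e$-regular. By the main part, $\kappa$ is $d$-balanced and $\kappa\sim\nu\sim\lambda$. Lemma~\ref{le:unique} gives $\kappa=\lambda$, so $\nu=m_e(\lambda)'$.
\end{proof}

\begin{remark}
A partition which is not $e$-restricted has a hook of size $e$ and arm length $e-1$. If it is $d$-shift balanced, this forces $d\mid e$. So `$e$-restricted' can be dropped from the uniqueness statement whenever $d\nmid e$. If $d\mid e$, then $e$ is the least common multiple of $d$ and $e$. Together these give the refinements in \cite[Remark~1.4]{Turek}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brundan}
J.~Brundan, Modular branching rules and the Mullineux map for Hecke algebras of type $A$, \emph{Proc. London Math. Soc.} (3) 77 (1998), 551--581.

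\bibitem{CMT}
J.~Chuang, H.~Miyachi and K.~M. Tan, Parallelotope tilings and $q$-decomposition numbers, \emph{Adv. Math.} 321 (2017), 80--159.

\bibitem{Fayers}
M.~Fayers, Crystals, regularisation and the Mullineux map, \emph{J. Comb. Algebra} 6 (2022), 315--352.

\bibitem{FK}
B.~Ford and A.~S. Kleshchev, A proof of the Mullineux conjecture, \emph{Math. Z.} 226 (1997), 267--308.

\bibitem{HTarms}
D.~J. Hemmer and P.~Turek, Divisible arm lengths, crystal reflections, and enumeration of newly found decomposition columns, arXiv:2606.28305 (2026).

\bibitem{HTcolumns}
D.~J. Hemmer and P.~Turek, New columns in decomposition matrices of symmetric groups for every block, arXiv:2606.28731 (2026).

\bibitem{JK}
G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Encyclopedia of Mathematics and its Applications 16, Addison-Wesley, 1981.

\bibitem{Kleshchev}
A.~S. Kleshchev, Branching rules for modular representations of symmetric groups III: some corollaries and a problem of Mullineux, \emph{J. London Math. Soc.} (2) 54 (1996), 25--38.

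\bibitem{MM}
K.~Misra and T.~Miwa, Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$, \emph{Comm. Math. Phys.} 134 (1990), 79--88.

\bibitem{Mullineux}
G.~Mullineux, Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups, \emph{J. London Math. Soc.} (2) 20 (1979), 60--66.

\bibitem{Turek}
P.~Turek, Mullineux map: $d$-balanced partitions and $d$-runner matrices, arXiv:2504.03864 (2025).

\bibitem{Xu}
M.~Xu, On Mullineux' conjecture in the representation theory of symmetric groups, \emph{Comm. Algebra} 25 (1997), 1797--1803.

\end{thebibliography}

\end{document}
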